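\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Exact Error Probability and Capacities of\\ Trapdoor Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The feedback capacity of the trapdoor channel is known to be the logarithm of the golden ratio. We determine the optimal error probability of this channel exactly, for every blocklength and every number of messages. We then obtain exact capacities for three generalizations. With three colors, the feedback capacity is the logarithm of an explicit algebraic number. With a strongly biased trapdoor, the capacity is the free energy of an explicit spin chain, and for bias at least $0.95$ this holds with or without feedback. Finally, we find the zero-error feedback capacity for two balls and any number of colors, for two colors and any number of balls, and for $B$ balls and at least $2B^3$ colors.
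\end{abstract}

\section{Introduction}

In Blackwell's trapdoor channel \cite{Blackwell}, a box holds one ball, colored $0$ or $1$. The sender adds a second ball, and a fair coin decides which of the two falls to the receiver. The capacity without feedback is unknown. It lies between $0.572$ bits and a numerical upper bound of $0.5765$ bits \cite{Computable,Delayed}. Ahlswede and Kaspi \cite{AK} studied zero-error coding without feedback, and introduced the permuting jammer channel, in which an adversary chooses the ball that falls.

Permuter, Cuff, Van Roy and Weissman \cite{PCVW} solved a dynamic program to prove that the feedback capacity is $\log\phi$, where $\phi=(1+\sqrt5)/2$. They also gave a zero-error code of this rate. They proposed three generalizations: a biased coin, more colors, and more balls.

Most later work concerns the biased coin, which releases the older ball with probability $p$ \cite{Chemical}. Wu and Anastasopoulos \cite{WA} showed that the feedback capacity remains $\log\phi$ for $0.5\le p\le0.7035$. The $Q$-graph method \cite{SPP} gave bounds for all $p$ and the exact value at one further point \cite{Graph}. For the fair coin, feedback delayed by two uses has capacity $\log(3/2)$ \cite{Delayed}. For $q$ colors and a large box of $B\ge q$ balls with uniform drawing, Chen and Sakai \cite{CS} showed that the capacity has order $(q/B)^{2/3}$. We know of no earlier exact feedback capacity for more than two colors or two balls, and of no earlier determination of the optimal error probability.

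In this paper we first replace the asymptotic theorem of \cite{PCVW} by an exact formula valid at every blocklength. We then obtain exact capacities in each of the three proposed directions. The converses share one device: we attach a weight to each pair of an output word and a state, and compute the growth of the total weight.

Section \ref{s:model} defines the channels and Section \ref{s:main} lists the results. Section \ref{s:exact} finds the optimal error probability. Section \ref{s:bounds} gives two general bounds, which are applied to larger alphabets in Section \ref{s:colors} and to the biased coin in Section \ref{s:bias}. Section \ref{s:zero} treats zero-error capacity, and Section \ref{s:conclusion} states what remains open.

\section{Channel Models and Preliminaries}\label{s:model}

Logarithms are natural. We write $y^n=(y_1,\dots,y_n)$, and $wy$ for the word $w$ followed by the letter $y$. The Fibonacci numbers are $F_0=0$, $F_1=1$, $F_{n+1}=F_n+F_{n-1}$. There are $q\ge2$ colors, and the initial state is known to both terminals. With feedback, the input $x_t$ is a function of the message and of $y^{t-1}$.

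\subsection{Two Balls}

Fix $0<p<1$. Given the state $s_{t-1}$ and the input $x_t$,
\[
(y_t,s_t)=\begin{cases}(s_{t-1},x_t)&\text{with probability }p,\\ (x_t,s_{t-1})&\text{with probability }1-p.\end{cases}
\]
Blackwell's channel is the case $q=2$, $p=1/2$. Let $C_{FB}(q,p)$ and $C(q,p)$ be the capacities with and without feedback, and put $h=-p\log p-(1-p)\log(1-p)$.

We use two published coding theorems. The channel is unifilar and strongly connected, so $C_{FB}=\lim_n\frac1n\max I(X^n\to Y^n|s_0)$, where the directed information is maximized over causal input distributions \cite[Theorem 3 and its proof]{PCVW}. The channel is indecomposable, since $s_1=x_1$ with positive probability from every state. Hence $C=\lim_n\frac1n\max I(X^n;Y^n|s_0)$ \cite[Sections 4.6 and 5.9]{Gallager}.

By symmetry the maxima do not depend on $s_0$, so we may take $S_0$ to be random. Both information quantities then equal $H(Y^n|S_0)-h\,\E\Delta_n$, where $\Delta_n$ counts the times $t\le n$ with $X_t\ne S_{t-1}$. Removing the conditioning on $S_0$ changes this by at most $\log q$. Therefore
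\begin{equation}\label{e:J}
C_{FB}=\lim_{n\to\infty}\frac1n\max J_n,\qquad J_n\triangleq H(Y^n)-h\,\E\Delta_n ,
\end{equation}
where we maximize over the law of $S_0$ and the policies $\Pr(x_t|s_0,x^{t-1},y^{t-1})$. The same formula gives $C$ when we maximize over joint laws of $(S_0,X^n)$ chosen without feedback.

\subsection{Any Number of Balls}

Let $B\ge2$. The state is now a multiset of $B-1$ colors. Adding the input gives a multiset $k$ of size $B$, which we call the \emph{box}; it has $k_a$ balls of color $a$. A \emph{release rule}, possibly random and dependent on the past, removes one ball as the output.

Let $C_0(q,B)$ be the supremum of the rates of feedback codes that decode correctly whichever balls are released. This is the zero-error feedback capacity of the permuting jammer channel \cite{AK} and of the channel with uniform drawing \cite{CS}. For $B=2$ it is also that of the two-ball channel, for every $p$.

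\section{Main Results}\label{s:main}

\begin{itemize}
\item For Blackwell's channel with feedback, the optimal probability of correct decoding with $n$ uses and $M$ messages is given exactly by \eqref{e:exact} (Theorem \ref{t:exact}). In particular, for every error probability $\epsilon\in[0,1)$, the largest number of messages satisfies
\begin{equation}\label{e:Mstar}
F_{n+1}\le M^*(n,\epsilon)\le \frac{F_{n+2}}{1-\epsilon}.
\end{equation}
Thus $\log M^*(n,\epsilon)=n\log\phi+O(1)$. This contains the theorem of \cite{PCVW}, a strong converse, and the absence of $\sqrt n$ and $\log n$ terms.

\item With three colors and a fair coin, the feedback capacity is $\log\lambda\approx1.1432$ bits, where $\lambda^4(\lambda-1)^2=2(\lambda+1)(2\lambda+1)$. With $q$ colors it is $\log\big(\frac q2+\frac32\,2^{2/3}-1-O(\frac1q)\big)$ (Theorem \ref{t:colors}).

\item The binary feedback capacity equals the free energy \eqref{e:free} for all $p\ge0.82$. For $p\ge0.95$ and every $q$, this free energy is the capacity both with and without feedback (Theorem \ref{t:bias}).

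\item For all $q$ and $B$, we have $1+\frac{q-1}B\le e^{C_0(q,B)}<1+\frac qB$. We find $C_0$ exactly when $B=2$, when $q=2$, and when $q\ge2B^3$ (Theorem \ref{t:zero}). For example,
\begin{equation}\label{e:zero2}
C_0(q,2)=\log\frac{q+\sqrt{q^2+8q}}4\qquad\text{for every }q\ge2 .
\end{equation}
\end{itemize}

\section{The Exact Error Probability}\label{s:exact}

In this section $q=2$ and $p=1/2$. Let $P^*(n,M)$ be the largest average probability of correct decoding among feedback codes with $n$ uses and $M$ equiprobable messages.

\begin{theorem}\label{t:exact}
For all $n\ge0$ and $M\ge1$,
\begin{equation}\label{e:exact}
P^*(n,M)=\sum_{k=0}^{n-1}2^{-k-1}\min\Big\{1,\frac{F_{n+2}-F_{n-k}}M\Big\}+2^{-n}\min\Big\{1,\frac{F_{n+2}}M\Big\}.
\end{equation}
\end{theorem}

The right side equals $1$ exactly when $M\le F_{n+1}$, and it is at most $F_{n+2}/M$. This gives \eqref{e:Mstar}.

In the next two lemmas, each message has its own initial state. Write $\bar\sigma=1-\sigma$, and let $P_m$ be the probability of correct decoding given message $m$.

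\begin{lemma}\label{l:weights}
Let $a\ge b\ge a/2\ge0$. Give weight $v_m\le a$ to each message with initial state $\sigma$, and weight $v_m\le b$ to each message with initial state $\bar\sigma$. Then every feedback code of length $n$ satisfies $\sum_m v_mP_m\le F_{n+1}a+F_nb$.
\end{lemma}

\begin{proof}
For $n=0$ the decoder makes a single guess, so the sum is at most $a$. For $n\ge1$, split the sum according to the first output $y$. Each part is the corresponding sum for a code of length $n-1$, with the weights $v_m\Pr(y|m)$.

A message whose box holds both colors gets new weight at most $a/2$, and new state $\bar y$. Any other message that can produce $y$ has both its old and its new state equal to $y$. So the new weights obey the hypothesis with the pair $(a,a/2)$ if $y=\sigma$. If $y=\bar\sigma$, they obey it with the pair $(b,a/2)$ and the colors exchanged. By induction the sum is at most
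\[
(F_na+F_{n-1}a/2)+(F_nb+F_{n-1}a/2)=F_{n+1}a+F_nb.\qedhere
\]
\end{proof}

The next lemma is the zero-error code of \cite{PCVW} in recursive form.

\begin{lemma}\label{l:code}
There is a zero-error feedback code of length $n$ for $F_{n+1}$ messages with initial state $\sigma$ together with $F_n$ messages with initial state $\bar\sigma$.
\end{lemma}

\begin{proof}
For $n=0$ there is one message. For $n\ge1$, let $F_n$ messages of each group repeat their state, and let the remaining $F_{n-1}$ messages of the first group send $\bar\sigma$. After either output $y$, the possible messages are $F_n$ in state $y$ and $F_{n-1}$ in state $\bar y$. Apply induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Let $V_n(M)$ be $M$ times the right side of \eqref{e:exact}, with $V_n(0)=0$. It is nondecreasing and $1$-Lipschitz in $M$, and $V_n(M)=M$ for $M\le F_{n+1}$. For $n\ge1$ and $M\ge F_{n+1}$, the term $k=0$ contributes $F_{n+1}/2$. Subtracting $F_n$ inside each of the other minima gives
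\begin{equation}\label{e:rec}
V_n(M)=\tfrac12F_{n+2}+\tfrac12V_{n-1}(M-F_n).
\end{equation}
We show by induction on $n$ that the maximum of $\sum_mP_m$ is $V_n(M)$. This is clear for $n=0$, and it follows from Lemma \ref{l:code} for $M\le F_{n+1}$. So let $n\ge1$, $M\ge F_{n+1}$ and $s_0=0$.

\emph{Converse.} Suppose that $M_0$ messages start with input $0$. Let $U$ be the sum of $\Pr(\text{correct}\,|\,m,y_1=0)$ over these messages, and let $W$ be the same sum over the others. After $y_1=0$ the two groups have states $0$ and $1$. Lemma \ref{l:weights}, with the pairs $(1,1)$ and $(1,\frac12)$, gives
\[
U+W\le F_{n+1},\qquad U+\tfrac12W\le\tfrac12F_{n+2}.
\]
Since $U\le M_0$, the output $y_1=0$ contributes $U+\frac12W\le\frac12\big(F_{n+1}+\min\{M_0,F_n\}\big)$ to $\sum_mP_m$. The output $y_1=1$ arises only from the other $M-M_0$ messages, with probability $\frac12$, and leaves all of them in state $0$. By induction,
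\[
\sum_mP_m\le\tfrac12\big(F_{n+1}+\min\{M_0,F_n\}+V_{n-1}(M-M_0)\big).
\]
As $V_{n-1}$ is nondecreasing and $1$-Lipschitz, the right side is largest at $M_0=F_n$. There it equals \eqref{e:rec}.

\emph{Achievability.} Let $F_n$ messages start with $0$, and let the other $M-F_n\ge F_{n-1}$ start with $1$. If $y_1=0$, apply Lemma \ref{l:code} to the first group and to $F_{n-1}$ fixed messages of the second. This contributes $F_n+\frac12F_{n-1}=\frac12F_{n+2}$. If $y_1=1$, use an optimal code of length $n-1$ for the second group. The total is \eqref{e:rec}.
\end{proof}

\section{Two Bounds on the Feedback Capacity}\label{s:bounds}

We return to $q$ colors and bias $p$. The first lemma is a multiplicative form of the duality bound; see \cite{Computable,Delayed} and the related bound of \cite{SPP}.

\begin{lemma}\label{l:upper}
Suppose that each output word $w$ has a positive vector $G_w$, indexed by the colors, such that for all $w$ and all $s\ne x$,
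\begin{equation}\label{e:dual}
G_{ws}(s)\ge G_w(s),\qquad e^h\,G_{ws}(x)^p\,G_{wx}(s)^{1-p}\ge G_w(s).
\end{equation}
Then every policy satisfies
\begin{equation}\label{e:upper}
J_n\le H(Y^n)+\E\log G_{Y^n}(S_n)-\E\log G_\emptyset(S_0)\le\log\sum_{|w|=n}\max_sG_w(s)-\log\min_sG_\emptyset(s).
\end{equation}
The first inequality is an equality if \eqref{e:dual} always holds with equality.
\end{lemma}

\begin{proof}
Take logarithms in \eqref{e:dual}. The two conditions say that $\log G_{Y^t}(S_t)+h\Delta_t$ does not decrease in conditional expectation, whichever input is sent. This gives the first inequality and the case of equality. The second inequality is Jensen's.
\end{proof}

The second lemma builds a subsolution of the Bellman equation of \cite{PCVW}. As there, the value function is an entropy plus a linear term.

\begin{lemma}\label{l:lower}
Let $p=1/2$, let $\lambda>0$, and let $\mathcal C$ be a finite nonempty set of positive vectors. Suppose that each $c\in\mathcal C$ has a matrix $N$ with rows in $\mathcal C$, and numbers $\omega(s,x)\ge0$ with $\omega(s,x)+\omega(x,s)=1$ for $s\neq x$, such that
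\begin{equation}\label{e:primal}
T(s)\triangleq N(s,s)+\sum_{x\ne s}\omega(s,x)\sqrt{N(s,x)N(x,s)}\ \ge\ \lambda c(s)\qquad\text{for all }s.
\end{equation}
Then $C_{FB}(q,1/2)\ge\log\lambda$.
\end{lemma}

\begin{proof}
Fix $c_0\in\mathcal C$, and let $c_t$ be row $y_t$ of the matrix of $c_{t-1}$. Let $\tau(s,x)$, including $x=s$, be the summands of $T(s)$ for $c_{t-1}$. In state $s$, the encoder sends $x$ with probability $\tau(s,x)/T(s)$. Put
\[
\beta_t(s)=\Pr(S_t=s|y^t),\qquad \Psi_t=\sum_s\beta_t(s)\log\frac{c_t(s)}{\beta_t(s)} .
\]
Condition on $y^{t-1}$. The pair $(S_{t-1},X_t)$ has law $P(s,x)=\beta_{t-1}(s)\tau(s,x)/T(s)$, and $(Y_t,S_t)$ has the symmetric law $A=(P+P^{\mathsf T})/2$. Hence
\begin{align*}
&H(Y_t|y^{t-1})+\E[\Psi_t|y^{t-1}]-\Pr(X_t\ne S_{t-1}|y^{t-1})\log2\\
&\quad=\sum_{a,b}A(a,b)\log\frac{N(a,b)}{A(a,b)}-\sum_{a\neq b}A(a,b)\log2\\
&\quad\stackrel{(a)}=\sum_aP(a,a)\log\frac{\tau(a,a)}{P(a,a)}+\sum_{a<b}\big(P(a,b)+P(b,a)\big)\log\frac{\tau(a,b)+\tau(b,a)}{P(a,b)+P(b,a)}\\
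&\quad\stackrel{(b)}\ge\sum_{s,x}P(s,x)\log\frac{\tau(s,x)}{P(s,x)}=\sum_s\beta_{t-1}(s)\log\frac{T(s)}{\beta_{t-1}(s)}\ \ge\ \log\lambda+\Psi_{t-1}.
\end{align*}
Step (a) uses $\tau(a,b)+\tau(b,a)=\sqrt{N(a,b)N(b,a)}$, and step (b) is the log-sum inequality. Since $\Psi_t$ is bounded, taking expectations and summing over $t$ gives $J_n\ge n\log\lambda-O(1)$.
\end{proof}

\section{Solution for Larger Alphabets}\label{s:colors}

\begin{theorem}\label{t:colors}
\begin{itemize}
\item[(i)] $C_{FB}(3,1/2)=\log\lambda$, where $\lambda\approx2.2087$ is the unique root above $1$ of
\begin{equation}\label{e:ternary}
\lambda^4(\lambda-1)^2=2(\lambda+1)(2\lambda+1).
\end{equation}
\item[(ii)] Let $\kappa=\frac32\,2^{2/3}-1\approx1.3811$. For every $q\ge2$,
\[
\frac{q+\sqrt{q^2+8q}}4\le e^{C_{FB}(q,1/2)}\le\frac q2+\kappa ,
\]
and $e^{C_{FB}(q,1/2)}=\frac q2+\kappa-O(1/q)$ as $q\to\infty$.
\end{itemize}
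\end{theorem}

For $p=1/2$, condition \eqref{e:dual} reads
\begin{equation}\label{e:fair}
G_{ws}(s)\ge G_w(s),\qquad 2\sqrt{G_{ws}(x)G_{wx}(s)}\ge\max\{G_w(s),G_w(x)\}.
\end{equation}

\subsection{Three Colors}

\begin{proof}[Proof of Theorem \ref{t:colors}(i)]
Define
\[
c_2=\frac{\lambda+1}{\lambda^2},\qquad c_3=\frac1\lambda,\qquad \bar c=\frac{c_2+c_3}2,\qquad u=\sqrt{c_2/\bar c}\in(1,\sqrt2).
\]
Equation \eqref{e:ternary} says that $\lambda-1=2\sqrt{\bar cc_2}$. The left side increases with $\lambda$ and the right side decreases, so the root is unique. We have
\begin{equation}\label{e:eig}
\big(1+2\sqrt{\bar cc_2},\ 1+c_3,\ 1\big)=\lambda\,(1,c_2,c_3).
\end{equation}

\emph{Lower bound.} Let $\mathcal C$ consist of the permutations of $(1,c_2,c_3)$ and of $(1,\bar c,\bar c)$. For both of these vectors take
\[
N=\begin{pmatrix}1&\bar c&\bar c\\ c_2&1&c_3\\ c_2&c_3&1\end{pmatrix},\qquad \omega(1,2)=\omega(1,3)=1 .
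\]
The choice $\omega(2,3)=1$ gives $T=\lambda(1,c_2,c_3)$ by \eqref{e:eig}. The choice $\omega(2,3)=\frac12$ averages the last two entries and gives $T=\lambda(1,\bar c,\bar c)$. The other members of $\mathcal C$ are handled by permuting the colors, and Lemma \ref{l:lower} applies.

\emph{Upper bound.} Keep the colors in a list, and move each output to the front. We construct $G_w$ so that its entries $(g_1,g_2,g_3)$, read in list order, satisfy
\begin{equation}\label{e:cone}
g_1\ge ug_2,\qquad g_2\ge g_3,\qquad g_1\le2g_3 .
\end{equation}
Start from $(2,1,1)$. Name the colors by their positions in the list of $w$, and let $G_{wi}$ be row $i$ of
\[
\begin{pmatrix}g_1&ug_1/2&ug_1/2\\ g_1/(2u)&g_2&g_2/2\\ g_1/(2u)&g_2/2&g_3\end{pmatrix}.
\]
Since $g_1\ge g_2\ge g_3$, condition \eqref{e:fair} holds.

The first row satisfies \eqref{e:cone} because $1<u<\sqrt2$. For $i=2,3$, row $i$ in its new order is $(g_i,\,g_1/(2u),\,g_2/2)$. For this vector the three conditions read $g_i\ge g_1/2$, $g_1\ge ug_2$ and $g_i\le g_2$. All three follow from \eqref{e:cone}.

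Put $\Phi(w)=g_1+c_2g_2+c_3g_3$. Using $\bar cu=c_2/u=\sqrt{\bar cc_2}$ and \eqref{e:eig},
\[
\sum_{i=1}^3\Phi(wi)=g_1\big(1+\bar cu+c_2/u\big)+g_2(1+c_3)+g_3=\lambda\Phi(w).
\]
As $\max_sG_w(s)=g_1\le\Phi(w)$, Lemma \ref{l:upper} gives $J_n\le n\log\lambda+O(1)$.
\end{proof}

\subsection{Many Colors}

\begin{proof}[Proof of Theorem \ref{t:colors}(ii)]
The explicit lower bound is \eqref{e:zero2}, which is proved in Section \ref{s:zero}. Put $b=2^{1/3}$ and $\Lambda=q/2+\kappa$.

\emph{Upper bound.} For $y\neq r$, let $D_{y,r}$ be the vector with entry $2$ at $y$, entry $b$ at $r$, and entry $1$ elsewhere. Let $G_\emptyset$ be any such vector. If $G_w=\gamma D_{y,r}$, set
\[
G_{wy}=\gamma b^2D_{y,r},\qquad G_{wr}=\frac\gamma bD_{r,y},\qquad G_{wj}=\frac\gamma2D_{j,y}\quad(j\ne y,r).
\]
The first part of \eqref{e:fair} is immediate. For the pairs $\{j,j'\}$, $\{y,j\}$, $\{r,j\}$ and $\{y,r\}$, the left side of the second part equals $\gamma$, $2\gamma$, $b\gamma$ and $\sqrt8\,\gamma$, which suffices. The three kinds of multipliers sum to $b^2+1/b+(q-2)/2=\Lambda$. Lemma \ref{l:upper} gives $C_{FB}\le\log\Lambda$.

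\emph{Asymptotic lower bound.} Let $q\ge4$ and $\nu=\Lambda/(q-3)$, and now put
\[
c_3=\frac1{b\nu},\qquad c_2=\frac{\sqrt{c_3}}\nu,\qquad c_1=\frac{\sqrt{c_2}}\nu .
\]
Let $\mathcal C$ consist of the permutations of $c=(c_1,c_2,c_3,1,\dots,1)$. In the matrix of $c$, let the first three rows equal $c$. For $j\ge4$, let $N(j,j)=c_1$, $N(j,1)=c_2$ and $N(j,2)=c_3$, with all other entries of row $j$ equal to $1$. Take $\omega(1,j)=\omega(2,j)=1$ and $\omega(3,j)=1/b$ for $j\ge4$, and $\omega=\frac12$ on the remaining pairs.

The terms with $x\ge4$ in \eqref{e:primal} already give $T(i)\ge\Lambda c_i$ for $i=1,2,3$. Since $\nu=\frac12+O(1/q)$, we have $c_1=2b^2+O(1/q)$. So for $j\ge4$,
\[
T(j)=c_1+\frac{q-4}2+1-\frac1b=\Lambda+O(1/q).
\]
Apply Lemma \ref{l:lower} with $\lambda=\min\{\Lambda,T(4)\}$.
\end{proof}

\section{Solution for a Biased Trapdoor}\label{s:bias}

Let $2/3<p<1$, and put $\theta=\frac{1-p}{2p-1}\in(0,1)$. Define
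\begin{equation}\label{e:free}
\mathcal F(q,p)=-h+\lim_{n\to\infty}\frac1n\log\sum_{y^n}e^{E(y^n)},\qquad
E(y^n)=h(1+\theta)\sum_{1\le i<j\le n}(-\theta)^{j-i-1}\one\{y_i=y_j\}.
\end{equation}
The limit exists because $E(ww')-E(w)-E(w')$ is bounded. It is the free energy of a Potts chain with exponentially decaying interactions, a model of the type studied by Kac and Baker \cite{Baker}. Discarding the terms with $j-i>r$ turns the limit into the logarithm of the largest eigenvalue of a $q^r\times q^r$ transfer matrix, with error at most $h(1+\theta)\theta^r/(1-\theta)$.

\begin{theorem}\label{t:bias}
For all $q\ge2$ and $2/3<p<1$, we have $C_{FB}(q,p)\le\mathcal F(q,p)$. Moreover:
\begin{itemize}
\item[(i)] $C_{FB}(2,p)=\mathcal F(2,p)$ for $0.82\le p<1$;
\item[(ii)] $C(q,p)=C_{FB}(q,p)=\mathcal F(q,p)$ for every $q\ge2$ and $0.95\le p<1$.
\end{itemize}
\end{theorem}

We find the best output law and then invert the channel. This idea goes back to Muroga \cite{Muroga}. Lutz \cite{Lutz} used it for an upper bound on Blackwell's channel, and it is used for POST channels in \cite{POST,ZCW}. The main task is to show that the inverse image is nonnegative.

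\subsection{The Output Law}

For $g\in\mathbb R^q$ and a color $y$, define
\[
(U_yg)(s)=(1+\theta)g(y)-\theta g(s)-h\one\{s\ne y\}.
\]
Let $g_\emptyset=0$, $g_{wy}=U_yg_w$ and $G_w=e^{g_w}$. The identities
\begin{equation}\label{e:inv}
p(1+\theta)-(1-p)\theta=1,\qquad (1-p)(1+\theta)-p\theta=0
\end{equation}
show that \eqref{e:dual} holds with equality.

Put $\osc g=\max g-\min g$ and $L=h/(1-\theta)$. Since $\osc U_yg\le\theta\osc g+h$, each $U_y$ maps $\Gamma=\{g:\osc g\le L\}$ into itself. Induction on $n$ gives
\[
g_{y^n}(s)=-nh+E(y^n)+h\sum_{i=1}^n(-\theta)^{n-i}\one\{y_i=s\},
\]
and the last term is at most $L$ in absolute value. Lemma \ref{l:upper} therefore gives $C_{FB}\le\mathcal F$.

Suppose that a policy achieves
\begin{equation}\label{e:gibbs}
\Pr(Y^n=w,\,S_n=s)\propto G_w(s).
\end{equation}
By the case of equality in Lemma \ref{l:upper},
\[
J_n\ge H(Y^n,S_n)+\E\log G_{Y^n}(S_n)-\log q=\log\sum_{w,s}G_w(s)-\log q=n\mathcal F+o(n).
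\]
It remains to achieve \eqref{e:gibbs} for each $n$. One channel use maps a measure $P$ on the pairs $(s_{t-1},x_t)$ to the measure $A=pP+(1-p)P^{\mathsf T}$ on the pairs $(y_t,s_t)$. By \eqref{e:inv}, the inverse map is
\begin{equation}\label{e:inverse}
P=(1+\theta)A-\theta A^{\mathsf T}.
\end{equation}

\subsection{Achievability with Feedback}

\begin{proof}[Proof of Theorem \ref{t:bias}(i)]
Let $Z_0(g)=\sum_se^{g(s)}$ and $Z_{k+1}(g)=\sum_yZ_k(U_yg)$, and write $\partial_s$ for the derivative in $g(s)$. For a word $w$ of length $n-k-1$, let $A_w(y,s)=(\partial_sZ_k)(g_{wy})$, and define $P_w$ by \eqref{e:inverse}. The chain rule gives $\sum_xP_w(s,x)=(\partial_sZ_{k+1})(g_w)$.

Suppose that every $P_w$ is nonnegative. Take $S_0$ uniform, and in state $s$ after outputs $w$ send $x$ with probability proportional to $P_w(s,x)$. By induction on $t$, the law of $(Y^t,S_t)$ is proportional to $(\partial_sZ_{n-t})(g_w)$. At $t=n$ this is \eqref{e:gibbs}. So it suffices to show that $A_w$ is positive and that $A_w(0,1)/A_w(1,0)$ lies between $(1-p)/p$ and $p/(1-p)$.

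Write $\ell=g(0)-g(1)$ and $Z_k(g)=e^{(g(0)+g(1))/2}\psi_k(\ell)$. The functions $\psi_k$ are even, $\psi_0(\ell)=2\cosh(\ell/2)$, and
\begin{equation}\label{e:psi}
e^{h/2}\psi_{k+1}(\ell)=e^{(1+\theta)\ell/2}\psi_k(\ell_-)+e^{-(1+\theta)\ell/2}\psi_k(\ell_+),\qquad\ell_\pm=h\pm\theta\ell .
\end{equation}
Put $v_k=(\log\psi_k)'$ and $a=\frac{1+\theta}{4(1-\theta)}$. The numbers $\theta$, $L$ and $a$ decrease with $p$, so for $p\ge0.82$,
\[
\theta\le0.282,\qquad L\le0.656,\qquad a\le0.446 .
\]
In particular $aL<1/2$, and $\ell_\pm\in[0,L]$ whenever $|\ell|\le L$.

We claim that $0\le v_k'\le a$ on $[-L,L]$. For $k=0$ we have $0\le v_0'\le1/4$. If the claim holds for $k$, then $0\le v_k\le aL<1/2$ on $[0,L]$. Let $\pi$ be the fraction of the right side of \eqref{e:psi} that comes from its first term. Differentiating the logarithm twice gives
\[
v_{k+1}'(\ell)=\theta^2\big[\pi v_k'(\ell_-)+(1-\pi)v_k'(\ell_+)\big]+\pi(1-\pi)\big[1+\theta-\theta v_k(\ell_-)-\theta v_k(\ell_+)\big]^2 .
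\]
This lies between $0$ and $\theta^2a+(1+\theta)^2/4=a$, which proves the claim.

The derivatives of $Z_k$ are $Z_k\cdot(\frac12\pm v_k)$, so $A_w$ is positive. By symmetry assume that $g_w$ has $\ell\in[0,L]$. Then
\[
\frac{A_w(0,1)}{A_w(1,0)}=e^{(1+\theta)\ell}\cdot\frac{\psi_k(\ell_-)}{\psi_k(\ell_+)}\cdot\frac{\frac12-v_k(\ell_-)}{\frac12-v_k(\ell_+)} .
\]
The middle factor lies in $[e^{-\theta\ell},1]$, and the last factor is at least $1$. Therefore
\[
1\le\frac{A_w(0,1)}{A_w(1,0)}\le e^{(1+\theta)L}\Big(1+\frac{2a\theta L}{\frac12-aL}\Big)<4.2<\frac p{1-p}.\qedhere
\]
\end{proof}

\subsection{Achievability without Feedback}

\begin{proof}[Proof of Theorem \ref{t:bias}(ii)]
For words $\xi$ of length $k$, define $W_0(g;s)=e^{g(s)}$ and
\[
W_{k+1}(g;s,x\xi)=(1+\theta)W_k(U_sg;x,\xi)-\theta W_k(U_xg;s,\xi).
\]
Suppose that these functions are positive on $\Gamma$. Draw $(S_0,X^n)$ with probability proportional to $W_n(0;s_0,x^n)$. By \eqref{e:inverse} and induction on $t$, the law of $(Y^t,S_t,X_{t+1},\dots,X_n)$ is proportional to $W_{n-t}(g_{y^t};s_t,x_{t+1}\cdots x_n)$. At $t=n$ this is \eqref{e:gibbs}, and no feedback has been used.

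To prove positivity, put $f_k(g;s,\xi)=e^{-g(s)}W_k(g;s,\xi)$. We show by induction that $f_k>0$ on $\Gamma$ and that, for all $g,g'\in\Gamma$ and all $s,s',\xi$,
\begin{align}
|\log f_k(g;s,\xi)-\log f_k(g';s,\xi)|&\le\tfrac14\osc(g-g'),\label{e:lip}\\
|\log f_k(g;s,\xi)-\log f_k(g;s',\xi)|&\le\tfrac12.\label{e:state}
\end{align}
These hold for $f_0=1$. For $p\ge0.95$ we have $h\le0.2$, $\theta\le1/18$ and $L\le0.212$. We will use
\[
\osc(U_yg-U_yg')=\theta\osc(g-g'),\qquad \osc(U_sg-U_xg)=2h\quad(s\ne x).
\]

Fix $x$ and $\xi$, and abbreviate $f(g;s)=f_k(g;s,\xi)$ and $\tilde f(g;s)=f_{k+1}(g;s,x\xi)$. Then $\tilde f(g;x)=f(U_xg;x)$, which is positive and satisfies \eqref{e:lip}. For $s\ne x$ and $d=g(s)-g(x)$,
\begin{equation}\label{e:step}
\tilde f(g;s)=e^{\theta d-h}f(U_sg;x)\,K,\qquad K=1+\theta-\theta R,\qquad R=e^{-(1+2\theta)d}\frac{f(U_xg;s)}{f(U_sg;x)} .
\end{equation}
The induction hypothesis gives $\log R\le(1+2\theta)L+\frac12+\frac h2$, so $R\le2.31$. Hence $0.927\le K\le19/18$, and $\tilde f>0$.

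In this range of $R$, the derivative of $\log K$ with respect to $\log R$ has absolute value $\theta R/K\le0.14$. Now replace $g$ by $g'$, and put $\delta=\osc(g-g')$. Then $d$ changes by at most $\delta$, and $\log R$ changes by at most $(1+2\theta+\theta/2)\delta\le1.14\,\delta$. So $\log\tilde f$ changes by at most $(\theta+\theta/4+0.14\cdot1.14)\delta\le\delta/4$. This is \eqref{e:lip}.

Finally, \eqref{e:step} gives, for $s\ne x$,
\[
|\log\tilde f(g;s)-\log\tilde f(g;x)+h|\le\theta L+|\log K|+h/2\le0.19 .
\]
Since $h\le0.2$, any two of the numbers $\log\tilde f(g;s)$, including $s=x$, differ by at most $0.39$. This proves \eqref{e:state}.
\end{proof}

\section{Zero-Error Capacity for Larger Boxes}\label{s:zero}

\begin{theorem}\label{t:zero}
Let $q,B\ge2$, and let $\lambda_*>1$ be the root of $q\sum_{j=1}^B\lambda^{-j}=B$. Then
\begin{equation}\label{e:sandwich}
1+\frac{q-1}B\le e^{C_0(q,B)}\le\lambda_*<1+\frac qB .
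\end{equation}
Moreover, $C_0(q,B)=\log\lambda$ in the following cases:
\begin{itemize}
\item[(i)] $B=2$, with $\lambda=\lambda_*=(q+\sqrt{q^2+8q})/4$;
\item[(ii)] $q=2$, with $\lambda>1$ the root of $\lambda^{-\lfloor(B+1)/2\rfloor}+\lambda^{-\lceil(B+1)/2\rceil}=1$;
\item[(iii)] $q\ge2B^3$, with $\lambda=\lambda_*$.
\end{itemize}
In these cases the largest zero-error code of length $n$ has $\Theta(\lambda^n)$ messages, and $\log\lambda$ is also the smallest ordinary feedback capacity over all release rules.
\end{theorem}

\subsection{A Release Rule}

\begin{lemma}\label{l:jam}
Let $\lambda>1$. Let $t(a,j)\ge0$, for colors $a$ and $1\le j\le B$, satisfy $\sum_{a,j}t(a,j)\lambda^{-j}=1$ and
\[
\sum_a\sum_{j\le k_a}t(a,j)\ge1\qquad\text{for every box }k.
\]
Then there is a release rule under which every feedback code with $n$ uses and $M$ messages has average probability of correct decoding at most $\lambda^{n+B}/M$.
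\end{lemma}

\begin{proof}
The rule works in phases. When a phase starts with box $k$, it draws a pair $(a,j)$ with $j\le k_a$, with probability proportional to $t(a,j)$. This probability is at most $t(a,j)$. It then releases color $a$ for $j$ consecutive uses, which is possible whatever the inputs are.

Let $K_n$ be the supremum of $\sum_mP_m$ over codes of length $n$, with message-dependent initial states allowed. Put $K_n=1$ for $n\le0$. Given the first pair $(a,j)$, the first $j$ outputs are fixed, and each message for which this pair is possible reaches a definite state. Hence $K_n\le\sum_{a,j}t(a,j)K_{n-j}$ for $n\ge1$. Induction gives $K_n\le\lambda^{n+B}$ for all $n>-B$.
\end{proof}

\subsection{A Zero-Error Scheme}

Let $\lambda>1$, and write $k-a+b$ for the box $k$ with one ball of color $a$ replaced by one of color $b$. Call a positive function $\mu$ on boxes \emph{$\lambda$-contracting} if the following holds for every color $a$. The mass $\mu(k)$ of each box $k$ containing $a$ can be divided among the boxes $k-a+b$ so that every box $k'$ receives at most $\mu(k')/\lambda$ in total.

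The scheme below shrinks a list of candidates, as in Shannon's scheme for memoryless channels \cite{Shannon}; see \cite{ZP} for finite-state channels whose state is known to the decoder.

\begin{lemma}\label{l:scheme}
If a $\lambda$-contracting function exists, then there are zero-error feedback codes with $\lfloor\lambda^n\rfloor$ messages and length $n+O(1)$.
\end{lemma}

\begin{proof}
Both terminals keep the list of messages consistent with the outputs, and can compute the box of each listed message. Say that the list has \emph{load} $N$ if, for every $k$, at most $N\mu(k)$ listed messages have box $k$. Let $\mu_0=\min\mu$. With arbitrary first inputs, the list has load $\lambda^n/\mu_0$.

After an output $a$, delete the messages whose box lacks $a$. Scaling the division of mass gives a fractional assignment of the survivors to next boxes, in which $k'$ receives at most $N\mu(k')/\lambda$. By the integrality of bipartite flows, there is an integral assignment in which $k'$ receives at most $\lceil N\mu(k')/\lambda\rceil$. This assignment specifies the next input of each survivor, and the list now has load $N/\lambda+1/\mu_0$. After $n$ uses the size of the list is therefore bounded independently of $n$.

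To finish, pick two listed messages. For $2B-1$ uses, let one always send a color $a$ and the other always send a different color $b$. The first can produce at most $B-1$ outputs other than $a$, and the second at most $B-1$ outputs other than $b$. So at least one of them is deleted. The true message is never deleted, and a bounded number of repetitions isolates it.
\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{t:zero}]
\emph{Upper bounds.} The choice $t(a,j)=1/B$ satisfies Lemma \ref{l:jam} with $\lambda=\lambda_*$. Also $B<q/(\lambda_*-1)$, which is the last inequality of \eqref{e:sandwich}.

For $q=2$, put $r=\lfloor(B+1)/2\rfloor$ and $r'=\lceil(B+1)/2\rceil$. As $r+r'=B+1$, every box holds at least $r$ zeros or at least $r'$ ones. So we may take $t(0,r)=t(1,r')=1$ and all other values zero.

By Lemmas \ref{l:jam} and \ref{l:scheme}, all the remaining assertions follow once we exhibit contracting functions.

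\emph{The general lower bound.} Take $\mu=1$. With $s=k-a$, send mass $(s_b+1)/(B+q-1)$ to the box $s+b$. These masses sum to $1$, and each box $k'$ receives $\sum_bk'_b/(B+q-1)=B/(B+q-1)$.

\emph{Case (i).} Let $\mu(\{a,b\})=1$ for $a\ne b$, and $\mu(\{a,a\})=d=(q-1)/(\lambda-1)$. The equation $2\lambda^2=q\lambda+q$ gives $d+(q-2)/2=\lambda$. On output $a$, the box $\{a,a\}$ sends $d/\lambda$ to itself and $1/\lambda$ to each $\{a,b\}$, for a total of $d$. The box $\{a,b\}$ sends $d/\lambda$ to $\{b,b\}$ and $1/(2\lambda)$ to each $\{b,c\}$ with $c\notin\{a,b\}$, for a total of $1$. Every box $k'$ receives exactly $\mu(k')/\lambda$.

\emph{Case (ii).} Put $z=1/\lambda$, and identify a box with its number $j$ of ones. Let $\mu(j)=m_j-m_{j-1}$, where
\[
m_j=1-z^{j+1}\quad(-1\le j\le r-1),\qquad m_j=z^{B-j}\quad(r-1\le j\le B).
\]
The two formulas agree at $j=r-1$, because $z^r+z^{r'}=1$. The function $\mu$ is positive. It satisfies $\mu(j)=\mu(B-j)$, since $m_j+m_{B-1-j}=1$. So it suffices to treat the output $0$.

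Let box $j\le B-1$ send $zm_j-m_{j-1}$ to box $j$ and $(1-z)m_j$ to box $j+1$. The first amount is zero for $j\ge r$. For $j<r$ it equals $(1-z)(z^j+z^{j+1}-1)$, which is nonnegative. Each box $j\le B-1$ receives $z\mu(j)$, and box $B$ receives $(1-z)z=z\mu(B)$.

\emph{Case (iii).} By case (i) we may assume $B\ge3$. The function is constructed in the Appendix.
\end{proof}

\subsection{Remarks}

\emph{Zero-error and ordinary capacity.} The two feedback capacities of Blackwell's channel coincide. With a fair coin and three colors they differ, since $(3+\sqrt{33})/4\approx2.186$ is smaller than $2.2087$. They also differ for all large $q$, since $e^{C_0(q,2)}=q/2+1-O(1/q)$ and $\kappa>1$. For a large box with $q\le B$ and uniform drawing, \eqref{e:sandwich} gives the order $q/B$, against $(q/B)^{2/3}$ for the ordinary capacity \cite{CS}.

\emph{The worst release rule.} The last assertion of Theorem \ref{t:zero} is an analogue, for channels with memory, of a formula conjectured by Shannon \cite{Shannon} and proved by Ahlswede \cite{Ahlswede73} for memoryless channels.

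\section{Conclusion and Further Work}\label{s:conclusion}

Theorem \ref{t:exact} determines the optimal average error probability of Blackwell's channel with feedback at every blocklength. For the generalized channels our formulas cover the stated ranges only, and the following cases are not resolved here.

\begin{itemize}
\item \emph{Bias:} The binary feedback capacity remains unknown for $0.7035<p<0.82$ and for $p<1/2$, apart from the point found in \cite{Graph}. The thresholds $0.82$ and $0.95$ come from our estimates, and we do not claim that they are sharp.
\item \emph{Colors:} For a fair coin and $q\ge4$, we have bounds and an asymptotic expansion, but no exact value.
\item \emph{Balls:} For $B\ge3$ and $3\le q<2B^3$, we know $C_0(q,B)$ only within the bounds \eqref{e:sandwich}.
\item \emph{No feedback:} Theorem \ref{t:bias} does not reach $p=1/2$, so Blackwell's original problem remains open.
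\end{itemize}

\appendix[A Contracting Function for $q\ge2B^3$]

Let $B\ge3$ and $Q=q-1\ge2B^3-1$. Given $\rho_0=1$ and $\rho_1,\dots,\rho_{B-1}\in[\frac12,2B]$, give a multiset $k$ of size at most $B$ the weight $\prod_b\prod_{0\le i<k_b}\rho_i$. Adding a ball of color $b$ multiplies the weight by $\rho_{k_b}$. Let $Z_r$ be the total weight of the multisets of size $r$ on $Q$ colors, and let $\nu_r$ be the corresponding probability law. Put $R_r=Z_{r+1}/Z_r$ for $0\le r\le B-1$.

Counting each multiset of size $r+1$ once for each of its balls gives
\[
(r+1)R_r=\sum_s\nu_r(s)\sum_b(s_b+1)\rho_{s_b}.
\]
A color absent from $s$ contributes $1$ to the inner sum, and a color present contributes between $1$ and $4Bs_b$. Hence
\begin{equation}\label{e:R}
Q\le(r+1)R_r\le Q+4B^2\le1.7\,Q .
\end{equation}

\emph{Choice of the weights.} Put $z=1/R_{B-1}$, so that $z\le B/Q<0.06$. Consider the continuous map $\rho\mapsto\rho'$ given by
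\[
\rho_j'=zR_{B-1-j}\quad(1\le j\le B-2),\qquad \rho_{B-1}'=\frac{zR_0}{1-z}.
\]
By \eqref{e:R}, each $\rho'_j$ lies between $1/1.7$ and $1.7B/0.94$, and so in $[\frac12,2B]$. Brouwer's theorem gives a fixed point, which we use from now on.

Let $\mu$ be the probability law on boxes, with all $q$ colors, that is proportional to the weight. Then $\mu(k_a=j+1)/\mu(k_a=j)=\rho_j/R_{B-1-j}$. This ratio is $z$ for $0\le j\le B-2$, and $z/(1-z)$ for $j=B-1$. Therefore
\begin{equation}\label{e:geom}
\mu(k_a=j)=(1-z)z^j\quad(j<B),\qquad \mu(k_a=B)=z^B .
\end{equation}
By symmetry the mean of $k_a$ is $B/q$. So $\sum_{j=1}^Bz^j=B/q$, that is, $z=1/\lambda_*$. Given $k_a=j$, the other balls have law $\nu_{B-j}$.

\emph{Adding one ball.} We claim that, for $0\le r\le B-1$, a sample from $\nu_r$ can be turned into a sample from $\nu_{r+1}$ by adding one random ball. It suffices to find, for each $k$ of size $r+1$, a probability vector $D(k,\cdot)$ on the colors present in $k$ such that
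\begin{equation}\label{e:D}
\sum_b\rho_{s_b}D(s+b,b)=R_r\qquad\text{for every }s\text{ of size }r.
\end{equation}
Indeed, the masses $\nu_{r+1}(s+b)D(s+b,b)$ on the pairs $(s,s+b)$ then have the two required marginals.

We define $D$, invariantly under permutations of the colors, by induction on the number of distinct colors in $k$. Call a color \emph{single} if it occurs once, and \emph{repeated} if it occurs more often. If $k$ has no single color, let $D(k,\cdot)$ be uniform on its colors. Otherwise write $k=s+b$ with $b$ single, and suppose that $s$ has $\ell$ distinct colors, of which $m$ are single. Give each of the $m+1$ single colors of $k$ the value
\[
\delta=\frac{R_r-\sum_{c:\,s_c>0}\rho_{s_c}D(s+c,c)}{Q-\ell}.
\]
Each $s+c$ in this sum has a repeated color and fewer distinct colors than $k$, so $D(s+c,\cdot)$ is already defined. By invariance, $\delta$ does not depend on the choice of $b$. This definition ensures \eqref{e:D}. Also $\delta\ge0$, because the sum is at most $2B(B-1)\le Q/B\le R_r$.

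If $k$ has a repeated color, then $m+1\le r-1$ and $\ell\le r-1$. By \eqref{e:R},
\[
(m+1)\delta\le\frac{(r-1)(Q+4B^2)}{(r+1)(Q-r+1)}\le1,
\]
where the last step uses $4B^2(r-1)+r^2-1\le4B^3-7B^2\le2Q$. We spread the remaining probability evenly over the repeated colors.

It remains to check that $D(k,\cdot)$ sums to $1$ when $k$ has no repeated color. Multiply \eqref{e:D} by $\nu_r(s)/R_r$ and sum over $s$. This gives $\sum_k\nu_{r+1}(k)\sum_bD(k,b)=1$. The inner sum is $1$ for every $k$ with a repeated color, and by invariance it takes a common value on the other $k$. That value is therefore $1$, and the claim follows.

\emph{Contraction.} Fix the output $a$. For $0\le j\le B-2$, take the boxes with $k_a=j+1$, remove one $a$, and add a ball of another color as in the claim. The result has $j$ balls of color $a$, its other balls have law $\nu_{B-j}$, and by \eqref{e:geom} its total mass is $z\mu(k_a=j)$. The box with $k_a=B$ has mass $z^B$. It sends $z^{B+1}$ to itself, and spreads $(1-z)z^B=z\mu(k_a=B-1)$ evenly over the boxes with $k_a=B-1$. Every box $k'$ thus receives exactly $z\mu(k')$, so $\mu$ is $\lambda_*$-contracting.\hfill$\square$

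\end{document}
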